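\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tot}{Tot}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{introprob}{Problem}
\renewcommand{\theintroprob}{\Alph{introprob}}
\newtheorem{introthm}[introprob]{Theorem}
\newtheorem{introcor}[introprob]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\title[Finite generation for local Calabi--Yau varieties]{Finite generation in the Gromov--Witten theory\\ of local Calabi--Yau varieties}
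\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Yamaguchi--Yau finite generation property for every local Calabi--Yau variety with semisimple equivariant quantum cohomology: the Gromov--Witten potentials of all genera lie in one finitely generated differential ring, and their degrees grow at most linearly with the genus. The result holds in every dimension, for arbitrary torus weights and at the level of cohomology classes. It covers all semi-projective toric Calabi--Yau manifolds, the canonical bundles of all flag varieties and the refined theory of all local del Pezzo surfaces. The proof uses shift operators and homogeneity, and requires no mirror.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex variety which is projective over an affine variety, and let a torus $T$ with equivariant parameters $\lambda=(\lambda_1,\dots,\lambda_r)$ act on it. We make two standing assumptions.
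\begin{itemize}
\item Some one-parameter subgroup of $T$ acts on $H^0(X,\mathcal{O}_X)$ with non-negative weights and fixes only the constants.
\item We have $c_1(X)\cdot\beta\geq 0$ for the class $\beta$ of every compact curve.
\end{itemize}
The main case is that of a \emph{local Calabi--Yau variety}, where $X$ is non-compact and $c_1(X)\cdot\beta$ always vanishes. We study the equivariant Gromov--Witten classes
\[
\Omega_{g,n}(\gamma_1,\dots,\gamma_n)=\sum_{\beta}q^{\beta}\,p_*\Big([\Mbar_{g,n}(X,\beta)]^{\vir}_T\cap\prod_{i=1}^n\ev_i^*\gamma_i\Big).
\]
Here $p$ is the forgetful map to $\Mbar_{g,n}$, the push-forward is defined by localisation, and $q=(q_1,\dots,q_\rho)$ are the Novikov variables. For $g\geq2$ the genus-$g$ potential is $F_g=\int_{\Mbar_g}\Omega_{g,0}$.

Building on \cite{BCOV94}, Yamaguchi and Yau \cite{YY04} predicted that the potentials of the quintic threefold are polynomials in finitely many functions which do not depend on $g$. Alim and L\"ange \cite{AL07} extended the prediction to other Calabi--Yau threefolds, and for the quintic it was proved in \cite{CGL21,GJR18}. The same \emph{finite generation property} has been found, one geometry at a time, for local Calabi--Yau varieties of various dimensions. This leads to the following problem.

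\begin{introprob}\label{prob}
Is there a finitely generated ring of functions of $q$, closed under differentiation, over which every $F_g$ of a given local Calabi--Yau variety is defined, with degree at most linear in $g$?
\end{introprob}

We call $X$ \emph{semisimple} if it has no odd cohomology and its small equivariant quantum cohomology is semisimple for generic $q$ and $\lambda$. This holds whenever $T$ has finitely many fixed points. We solve Problem~\ref{prob} for all semisimple targets. Write $\cK$ for the fraction field of $\bC[\![q]\!]$.

\begin{introthm}\label{thm:main}
If $X$ is semisimple, there are $x_1,\dots,x_t\in\cK$ with the following properties.
\begin{enumerate}
\item[(i)] The ring $\bC[x_1,\dots,x_t]$ is closed under the derivations $q_a\,\partial/\partial q_a$.
\item[(ii)] For all $g,n$ with $2g-2+n>0$ and all $\gamma_i\in H_T^*(X)$, the class $\Omega_{g,n}(\gamma_1,\dots,\gamma_n)$ is a polynomial of degree at most $2g-2+n$ in $x_1,\dots,x_t$, with coefficients in $H^*(\Mbar_{g,n})\otimes\bC(\lambda)$.
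\end{enumerate}
\end{introthm}

The generators do not depend on $\lambda$, so the theorem persists under every specialisation of the weights for which the invariants are defined. It also shows that each $F_g$ satisfies algebraic differential equations of order at most $t$, and that any $t+1$ of the potentials are algebraically dependent over $\bC(\lambda)$.

\subsection{Semisimple targets}
Finite generation was proved for $K_{\bP^2}$ by Lho--Pandharipande \cite{LP18} and Coates--Iritani \cite{CI21}, and for $K_{\bP^1\times\bP^1}$ by Wang \cite{Wan19}. Toric Calabi--Yau threefolds are governed by topological recursion \cite{FLZ20,FLYZ26}. In higher dimension there are the results of Brini--Schuler on $K_{\bP^2}\times\bC^2$ \cite{BS24} and of Pandharipande--Tseng on Hilbert schemes of the plane \cite{PT19}. For special weights, notably roots of unity, there are those of Genlik--Tseng on $[\bC^n/\mathbb{Z}_n]$ and $K_{\bP^{n-1}}$ \cite{GT23} and of D\"anzer--Schuler on $\Tot\mathcal{O}_{\bP^{n-1}}(-1)^{\oplus n}$ \cite{DS26}. These works start from an explicit mirror or differential equation. In return they identify the ring, which Theorem~\ref{thm:main} does not.

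As in most of them, we use Givental--Teleman reconstruction \cite{Giv01,Tel12} to reduce the problem to the $R$-matrix. Two difficulties then arise. First, without a Picard--Fuchs equation it is not clear that the derivatives of the genus-zero series are finitely generated. Second, each order of the $R$-matrix is found by an integration, which might introduce a new transcendental function; see \cite[Sec.~2]{DS26} for this issue in an example. For conformal Frobenius manifolds the Euler field removes both difficulties \cite{DZ01,Giv01}. In the equivariant theory, however, the Euler field differentiates $\lambda$, and the quantum connection says nothing about that direction.

We supply the missing direction with the shift operators of \cite{OP10,BMO11,MO19,Iri17}, which lift the Seidel representation \cite{Sei97}. They are difference operators in $\lambda$. Properness makes them polynomial in $\lambda$, so they involve only finitely many series in $q$. Together with homogeneity they close the system of differential equations in genus zero, and they make the recursion for the $R$-matrix algebraic from some order onwards (Section~\ref{sec:qc}). Polynomiality in $\lambda$ is used once more in Section~\ref{sec:higher} to remove $\lambda$ from the generators.

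\subsection{Isolated fixed points}
Let $K\subset\cK$ be the field generated over $\bC$ by the coefficients of the quantum product and of the shift operators. These are finitely many series of genus-zero invariants; the precise definition is in Section~\ref{sec:field}.

\begin{introthm}\label{thm:isolated}
If $X^T$ is finite, the generators in Theorem~\ref{thm:main} can be chosen in $K$.
\end{introthm}

Thus if these genus-zero series are rational, algebraic, or quotients of polynomials in given quasimodular forms, the same is true in every genus. We prove Theorem~\ref{thm:isolated} in Section~\ref{sec:isolated}. Here are some families to which our results apply.

\begin{introcor}\label{cor}
The conclusion of Theorem~\ref{thm:main} holds for the following targets, with their natural torus actions and arbitrary weights:
\begin{enumerate}
\item[(i)] smooth semi-projective toric Calabi--Yau varieties of any dimension;
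\item[(ii)] the canonical bundle of any flag variety $G/P$;
\item[(iii)] $K_Y\times\bC^m$, where $Y$ is a Fano manifold with generically semisimple small quantum cohomology, for instance any del Pezzo surface.
\end{enumerate}
\end{introcor}

For a surface $Y$ and $m=2$, case (iii) contains the refined theory of \cite{BS24}.

\subsection{Beyond finite generation}
Our method does not reach non-semisimple targets such as compact Calabi--Yau threefolds. The generators we produce may have poles at $q=0$ and may satisfy algebraic relations. For this reason we do not formulate holomorphic anomaly equations. It remains open whether $K$ always comes from a Picard--Fuchs system.

\section{Setup and notation}

\subsection{Geometric preliminaries}
From now on $X$ is semisimple, and degrees of cohomology classes are complex degrees. The standing assumptions imply the hypotheses of \cite[Sec.~2]{Iri17}. In particular $X^T$ is compact and $H=H_T^*(X)$ is a free $\bC[\lambda]$-module. Fix a homogeneous basis $\phi_1=1,\dots,\phi_N$. Localisation defines an integral $\int_X\colon H\to e^{-1}\bC[\lambda]$, for some non-zero homogeneous $e\in\bC[\lambda]$, and a non-degenerate pairing $\eta$.

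Choose equivariant ample line bundles whose first Chern classes $D_1,\dots,D_\rho$ form a rational basis of the divisors modulo numerical equivalence. Put $q^\beta=\prod_aq_a^{D_a\cdot\beta}$ and write $c_1(X)\equiv\sum_an_aD_a$.

A cocharacter of $T$ is \emph{semi-negative} if it pairs non-positively with all weights of $H^0(X,\mathcal{O}_X)$. Such cocharacters span $\operatorname{Lie}T$. We choose a basis among them and let $\lambda_1,\dots,\lambda_r$ be the dual coordinates. Set
\[
\theta_a=q_a\frac{\partial}{\partial q_a},\qquad
\partial_k=\frac{\partial}{\partial\lambda_k},\qquad
\theta_0=\sum_{a=1}^{\rho}n_a\theta_a,\qquad
E=\theta_0+\sum_{k=1}^r\lambda_k\partial_k .
\]

\subsection{Gromov--Witten classes}
Let $C(\gamma)$ be the matrix of small quantum multiplication by $\gamma\in H$ in the basis $(\phi_\alpha)$.

\begin{lem}\label{lem:poly}
The entries of $C(\phi_\alpha)$ lie in $\bC[\![q]\!][\lambda]$. Moreover,
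\[
e\cdot\Omega_{g,n}(\phi_{\alpha_1},\dots,\phi_{\alpha_n})\in H^*(\Mbar_{g,n})\otimes\bC[\![q]\!][\lambda],
\]
and its degree in $\lambda$ is at most a constant times $2g-2+n$.
\end{lem}

\begin{proof}
A connected compact curve in $X$ lies in a fibre of the projective map to the affine variety, so the evaluation maps are proper. Hence the quantum product is defined without localisation. For $n\geq1$ the push-forward along $(p,\ev_1)$ takes values in $H^*(\Mbar_{g,n})\otimes H$, and $\int_X$ introduces only the denominator $e$. The case $n=0$ follows since $\Omega_{g,1}(1)$ is the pull-back of $\Omega_{g,0}$.

The coefficient of $q^\beta$ in $\Omega_{g,n}(\phi_{\alpha_1},\dots,\phi_{\alpha_n})$ is homogeneous of degree
\[
(g-1)\dim X+\textstyle\sum_i\deg\phi_{\alpha_i}-c_1(X)\cdot\beta .
\]
As $c_1(X)\cdot\beta\geq0$, this bounds the degree in $\lambda$ independently of $\beta$. The same count applies to $C(\phi_\alpha)$.
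\end{proof}

\subsection{Differential fields}
Let $\bF$ be an algebraic closure of $\cK(\lambda)$, and let $\Bbbk\subset\bF$ be the algebraic closure of $\bC(\lambda)$. The commuting derivations $\theta_a$ and $\partial_k$ extend uniquely to $\bF$. The common kernel of the $\theta_a$ is $\Bbbk$. The subfields $\cK$ and $\Bbbk$ are algebraically independent over the algebraically closed field $\bC$, so they are linearly disjoint over it.

If $W\subset\bF$ is a subspace over $\bC$ or over $\Bbbk$, then $W^m$ denotes the span of all products of $m$ elements of $W$. We say that a matrix lies in $W^m$ if its entries do.

\begin{lem}\label{lem:filtration}
Let $k_0$ be $\bC$ or $\Bbbk$. Let $L\subset\bF$ be a finitely generated field extension of $k_0$ which is closed under some of the derivations $\theta_a,\partial_k$. Then every finite subset of $L$ lies in a finite-dimensional $k_0$-subspace $W\subset L$ such that $1\in W$ and $\delta W^m\subset W^{m+1}$ for all $m$ and each of these derivations $\delta$.
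\end{lem}

\begin{proof}
Enlarge the subset to a set of field generators $y_i$, and write all $\delta y_i$ as fractions with a common denominator $P(y)$. The span $W_0$ of $1$, the $y_i$ and $P(y)^{-1}$ satisfies $\delta W_0\subset W_0^c$ for some $c\geq2$. By the Leibniz rule, $W=W_0^{c-1}$ has the required property.
\end{proof}

\subsection{Quantum product and $R$-matrix}
Put $C_a=C(D_a)$ and $C_0=\sum_an_aC_a$. The quantum connection is $\nabla_a=z\theta_a+C_a$, and the divisor equation gives $\theta_aC_b=\theta_bC_a$.

Let $f_1,\dots,f_N\in H\otimes\bF$ be the primitive idempotents, rescaled so that $\eta(f_i,f_i)=1$. Let $\Psi$ be the matrix with these columns, and put
\[
h_i=\eta(f_i,1)\neq0,\qquad U_a=\Psi^{-1}C_a\Psi,\qquad \Gamma_a=\Psi^{-1}\theta_a\Psi .
\]
The matrices $U_a$ are diagonal, with entries $U_{a,i}$. Differentiation gives
\begin{equation}\label{eq:dC}
\Psi^{-1}(\theta_aC_b)\Psi=\theta_aU_b+[\Gamma_a,U_b],
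\end{equation}
whose diagonal part shows that $\theta_aU_b=\theta_bU_a$.

Extend $E$ to $H\otimes\bF$ by $E\phi_\alpha=(\deg\phi_\alpha)\phi_\alpha$. It is a derivation of the quantum product, so it kills the idempotents. Since $\eta$ has degree $-\dim X$, we get $Ef_i=\frac12(\dim X)f_i$. Consequently
\begin{equation}\label{eq:hom}
EU_a=U_a,\qquad E\Gamma_a=0 .
\end{equation}

We use the reconstruction theorem in the following form.

\begin{prop}[Givental \cite{Giv01}, Teleman \cite{Tel12}]\label{prop:GT}
There is a series $R=1+\sum_{m\geq1}R_mz^m$ in $\Mat_N(\bF[\![z]\!])$ satisfying
\begin{equation}\label{eq:R1}
z\theta_aR+(z\Gamma_a+U_a)R=RU_a
\end{equation}
and with the following property. The class $\Omega_{g,n}(\phi_{\alpha_1},\dots,\phi_{\alpha_n})$ is a finite $H^*(\Mbar_{g,n},\bQ)$-linear combination of products, each consisting of
\begin{itemize}
\item $n$ entries of $\Psi^{-1}$;
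\item one entry of each of $R_{m_1},\dots,R_{m_l}$, where $m_j\geq1$ and $\sum_jm_j\leq3g-3+n$;
\item at most $2g-2+n+2l$ factors $h_i^{\pm1}$.
\end{itemize}
\end{prop}

Indeed, $\Omega$ is a semisimple cohomological field theory with unit over $\bF$, and the products above are the terms of its sum over stable graphs \cite[Sec.~2]{PPZ15}. Our $R(z)$ is the matrix $R(-z)$ of that reference, written in the frame $(f_i)$. By the divisor equation, $\theta_a$ acts on $\Omega$ as the infinitesimal shift along $D_a$. So \eqref{eq:R1} is the usual differential equation of the $R$-matrix; see \cite[Sec.~7]{Tel12} or \cite[Sec.~3.2]{Jan18}. It says that $\Psi R$ conjugates $\nabla_a$ into the diagonal connection
\[
\nabla_a^0=z\theta_a+U_a .
\]

\subsection{Shift operators}
Let $\sigma_k=\exp(-z\partial_k)$, which substitutes $\lambda_k-z$ for $\lambda_k$. It is an automorphism of $\bF[\![z]\!]$. Let $M=1+O(q)$ be the fundamental solution, with entries in $\bC(\lambda,z)[\![q]\!]$, which satisfies
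\begin{equation}\label{eq:M}
M\circ\nabla_a=(z\theta_a+D_a\cup)\circ M .
\end{equation}

\begin{prop}\label{prop:shift}
There are matrices $S_1,\dots,S_r\in\Mat_N(\cK[\lambda,z])$ with the following properties.
\begin{enumerate}
\item[(i)] The operator $S_k\sigma_k$ commutes with every $\nabla_a$, that is,
\begin{equation}\label{eq:comm}
z\theta_aS_k=S_k\,\sigma_k(C_a)-C_aS_k .
\end{equation}
\item[(ii)] Under localisation, $M\circ S_k\sigma_k\circ M^{-1}$ preserves the summand of each fixed component $F$, and acts on it as
\[
q^{d_F}\prod_w\frac{\prod_{c\leq0}(w+cz)}{\prod_{c\leq-\partial_kw}(w+cz)}\;\sigma_k .
\]
Here $q^{d_F}$ is a Laurent monomial, $c$ runs over integers, and $w$ runs over the equivariant Chern roots of the normal bundle of $F$.
\item[(iii)] $S_k|_{z=0}$ is quantum multiplication by an invertible element of $H\otimes\bF$.
\end{enumerate}
\end{prop}

\begin{proof}
We take the shift operators of our semi-negative cocharacters, as constructed in \cite[Sec.~3]{Iri17}. It is shown there that they are defined without localisation, satisfy (ii), commute with the big quantum connection, and reduce at $z=0$ to multiplication by the Seidel elements. By the divisor equation, (i) holds once $S_k$ is multiplied by a Laurent monomial in $q$, which accounts for the choice of equivariant lifts $D_a$.

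Before this normalisation, the coefficient of $q^\beta$ in an entry of $S_k$ vanishes unless $\beta$ is effective. It is a homogeneous polynomial in $(\lambda,z)$ of degree $\mathrm{const}-c_1(X)\cdot\beta$. These degrees are bounded, so the entries lie in $\cK[\lambda,z]$.

It remains to check invertibility. By \eqref{eq:M} we have $z\theta_a\log\det M=\tr C_a-\tr(D_a\cup)$. Hence $\det M=\exp(f/z)$ for some $f\in\bC[\lambda][\![q]\!]$ without constant term in $q$. The matrix of the operator in (ii) is regular and invertible at $z=0$, because the normal weights are non-zero. Its determinant differs from $\det S_k$ by the factor $\exp((\sigma_kf-f)/z)$, which is also regular and non-zero at $z=0$.
\end{proof}

We write $s_k=\Psi^{-1}S_k|_{z=0}\Psi$. This is an invertible diagonal matrix, with entries $s_{k,i}$.

\section{Quantum cohomology and shift operators}\label{sec:qc}

In this section we place the quantum product and all coefficients of $R$ in one finitely generated differential field.

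\subsection{Two more equations for the $R$-matrix}

\begin{lem}\label{lem:commutant}
If $Y\in\Mat_N(\bF[\![z]\!])$ commutes with all $\nabla_a^0$, then $Y\in\Mat_N(\Bbbk[\![z]\!])$.
\end{lem}

\begin{proof}
We have $z\theta_aY_{ij}=(U_{a,j}-U_{a,i})Y_{ij}$. If $U_{a,i}\neq U_{a,j}$ for some $a$, the lowest order in $z$ shows that $Y_{ij}=0$. Otherwise all $\theta_a$ kill $Y_{ij}$.
\end{proof}

For a non-zero function $s$, or an invertible diagonal matrix, define
\begin{equation}\label{eq:g}
g_k(s)=s\cdot\exp\Big(\sum_{m\geq1}\frac{(-z)^m}{(m+1)!}\,\partial_k^{m-1}\Big(\frac{\partial_ks}{s}\Big)\Big).
\end{equation}
This expression is multiplicative in $s$. If $s=\exp(-\partial_ku)$, it equals $\exp((\sigma_ku-u)/z)$. We also put $A_k=\Psi^{-1}S_k\,\sigma_k(\Psi)$.

\begin{prop}\label{prop:equations}
We have
\begin{equation}\label{eq:eigen}
\theta_as_k=-s_k\,\partial_kU_a .
\end{equation}
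Moreover, there are $c_k=1+O(z)$ and $b=O(z)$ in $\Mat_N(\Bbbk[\![z]\!])$ such that
\begin{align}
A_k\,\sigma_k(R)&=R\,c_k\,g_k(s_k),\label{eq:R2}\\
(E+z\partial_z)R&=R\,b .\label{eq:R3}
\end{align}
\end{prop}

\begin{proof}
Put $G_k=R^{-1}A_k\sigma_k(R)=s_k+O(z)$. The operator $G_k\sigma_k$ is the conjugate of $S_k\sigma_k$ by $\Psi R$, so it commutes with $\nabla_a^0$:
\[
z\theta_aG_k=G_k\,\sigma_k(U_a)-U_aG_k .
\]
The diagonal part of the coefficient of $z$ is \eqref{eq:eigen}. Inserting \eqref{eq:eigen} into \eqref{eq:g} gives
\[
g_k(s_k)^{-1}\,z\theta_ag_k(s_k)=\sum_{m\geq0}\frac{(-z\partial_k)^{m+1}}{(m+1)!}U_a=\sigma_k(U_a)-U_a .
\]
So $g_k(s_k)\sigma_k$ commutes with $\nabla_a^0$ too. Lemma~\ref{lem:commutant}, applied to $c_k=G_k\,g_k(s_k)^{-1}$, proves \eqref{eq:R2}.

Now let $\mathcal{E}=E+z\partial_z$. By \eqref{eq:hom} we have $[\mathcal{E},\mathcal{D}]=\mathcal{D}$ both for $\mathcal{D}=\nabla_a^0$ and for $\mathcal{D}=z\theta_a+z\Gamma_a+U_a$. Since $R$ conjugates the second operator into the first, $b=R^{-1}\mathcal{E}(R)$ commutes with $\nabla_a^0$. Lemma~\ref{lem:commutant} gives \eqref{eq:R3}.
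\end{proof}

\subsection{The genus-zero field}\label{sec:field}
The entries of $C(\phi_\alpha)$ and $S_k$ are polynomials in $(\lambda,z)$. By their \emph{coefficients} we mean the finitely many elements of $\cK$ which occur as coefficients of these polynomials. Let $K\subset\cK$ be the field they generate over $\bC$.

\begin{prop}\label{prop:K}
The field $K$ is closed under all $\theta_a$.
\end{prop}

\begin{proof}
Let $K_0\subset K$ be generated by the coefficients of $S_1,\dots,S_r$ and of $C_0$. We first show that $K_0$ contains the coefficients of every $C_a$. By \eqref{eq:hom} and \eqref{eq:eigen},
\begin{equation}\label{eq:U}
U_a=\theta_0U_a+\sum_k\lambda_k\partial_kU_a=\theta_aU_0-\sum_k\lambda_k\,\frac{\theta_as_k}{s_k}.
\end{equation}
Hence if $U_{0,i}=U_{0,j}$ and $s_{k,i}=s_{k,j}$ for all $k$, then $U_{a,i}=U_{a,j}$. By interpolation, $C_a$ lies in the $\bF$-algebra generated by $C_0$ and the $S_k|_{z=0}$.

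Choose monomials $P_l$ in these matrices which form a basis of this algebra, and write $C_a=\sum_ly_lP_l$. The $P_l$ are operators of quantum multiplication, so the vectors $P_l(1)$ are linearly independent. They are defined over $K_0(\lambda)$, and so is $D_a=\sum_ly_lP_l(1)$. Therefore $y_l\in K_0(\lambda)$, and the entries of $C_a$ lie in $K_0(\lambda)\cap\cK[\lambda]=K_0[\lambda]$.

Equation \eqref{eq:comm} now shows that $\theta_aS_k$ has coefficients in $K_0$. The same holds for $\theta_aC_0=\theta_0C_a$, since by homogeneity $\theta_0$ multiplies each coefficient of $C_a$ by a number. So $K_0$ is closed under all $\theta_a$.

It remains to treat the other structure constants. The coefficient of $z$ in \eqref{eq:R1} reads $\Gamma_a=[R_1,U_a]$. Together with \eqref{eq:dC} this gives
\begin{equation}\label{eq:Gamma}
(\Gamma_a)_{ij}=
\begin{cases}
0&\text{if }U_{b,i}=U_{b,j}\text{ for all }b,\\[3pt]
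\dfrac{(\Psi^{-1}(\theta_aC_b)\Psi)_{ij}}{U_{b,j}-U_{b,i}}&\text{if }U_{b,i}\neq U_{b,j}.
\end{cases}
\end{equation}
Thus $\Psi$ and $\theta_a\Psi$ are algebraic over $K(\lambda)$. Let $\tau$ be an automorphism of the algebraic closure of $K(\lambda)$ over $K(\lambda)$. Then $\tau\Psi=\Psi P$ for a signed permutation matrix $P$. Since $\tau$ fixes $\theta_aC_b$, formula \eqref{eq:Gamma} gives $\tau\Gamma_a=P^{-1}\Gamma_aP$, and hence $\tau(\theta_a\Psi)=\theta_a(\tau\Psi)$.

The matrix $C(\phi_\alpha)$ is a rational function of $\Psi$, as its eigenvalue on $f_i$ is $(\Psi^{-1})_{i\alpha}/(\Psi^{-1})_{i1}$. It follows that $\tau$ fixes $\theta_aC(\phi_\alpha)$. So the entries of this matrix lie in $K(\lambda)\cap\cK[\lambda]=K[\lambda]$.
\end{proof}

\subsection{Finite generation of the $R$-matrix}

\begin{prop}\label{prop:R}
There is a finitely generated extension $L\subset\bF$ of $\Bbbk$ which is closed under all $\theta_a$ and $\partial_k$, and which contains $K$ and the entries of $\Psi$ and of all $R_m$. Moreover, there is a finite-dimensional $\Bbbk$-subspace $W\subset L$ with $R_m\in W^m$ for all $m$.
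\end{prop}

\begin{proof}
Let $L_0$ be generated by $\Bbbk$, $K$ and the entries of $\Psi$. It is a finite extension of the compositum $\Bbbk K$. By Proposition~\ref{prop:K} it is closed under all the derivations. Write
\[
A_k=\sum_lA_{k,l}z^l,\qquad c_k\,g_k(s_k)=\sum_lB_{k,l}z^l,\qquad c_k=\sum_lc_{k,l}z^l .
\]
All these coefficients have entries in $L_0$, and $A_{k,0}=B_{k,0}=s_k$.

Declare $i\sim j$ if $U_{a,i}=U_{a,j}$ for all $a$ and $s_{k,i}=s_{k,j}$ for all $k$. Decompose any matrix as $Y=Y'+Y''$, where $Y'$ contains the entries with $i\sim j$ and $Y''$ the others. The coefficients of $z^{m+1}$ in \eqref{eq:R1} and \eqref{eq:R2} are
\begin{align}
[R_{m+1},U_a]&=\theta_aR_m+\Gamma_aR_m,\label{eq:rec1}\\
[R_{m+1},s_k]&=-s_k\,\partial_kR_m+A_{k,1}R_m-R_mB_{k,1}+\Phi_{k,m},\label{eq:rec2}
\end{align}
where
\[
\Phi_{k,m}=\sum_{\substack{l+j+u=m+1\\u<m}}A_{k,l}\,\frac{(-\partial_k)^j}{j!}R_u-\sum_{u<m}R_u\,B_{k,m+1-u}.
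\]
The left-hand sides vanish on the blocks $i\sim j$. For $m=0$ we conclude that
\[
\Gamma_a'=0,\qquad A_{k,1}'=B_{k,1}'=c_{k,1}'s_k-\tfrac12\partial_ks_k .
\]
Note that $s_k$ and $\partial_ks_k$ are scalar on each block.

Now let $m\geq1$. Equations \eqref{eq:rec1} and \eqref{eq:rec2}, with $m-1$ in place of $m$, express $R_m''$ through $R_0,\dots,R_{m-1}$ and their derivatives. One only divides by one of the finitely many non-zero differences $U_{a,j}-U_{a,i}$ or $s_{k,j}-s_{k,i}$. The block parts of the same equations at order $m$ are
\begin{equation}\label{eq:block}
\begin{aligned}
\theta_aR_m'&=-(\Gamma_aR_m'')',\\
\partial_kR_m'&=[c_{k,1}',R_m']+s_k^{-1}\big(A_{k,1}R_m''-R_m''B_{k,1}+\Phi_{k,m}\big)'.
\end{aligned}
\end{equation}
Let $L_m$ be obtained from $L_{m-1}$ by adjoining the entries of $R_m$. By induction, $R_m''$ has entries in $L_{m-1}$, and \eqref{eq:block} shows that $L_m$ is closed under all the derivations.

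Next we use \eqref{eq:R3}, which says $(m+E)R_m=\sum_{u<m}R_ub_{m-u}$ with $b=\sum_lb_lz^l$. Evaluating $ER_m'$ by \eqref{eq:block} gives
\begin{equation}\label{eq:algebraic}
\begin{split}
mR_m'+[\nu,R_m']={}&\Big(\sum_{u<m}R_ub_{m-u}+\sum_an_a\Gamma_aR_m''\Big)'\\
&-\sum_k\lambda_ks_k^{-1}\big(A_{k,1}R_m''-R_m''B_{k,1}+\Phi_{k,m}\big)',
\end{split}
\end{equation}
where $\nu=\sum_k\lambda_kc_{k,1}'$ has entries in $\Bbbk$. For $m$ larger than some $m_0$, the operator $m+\operatorname{ad}\nu$ is invertible over $\Bbbk$. Then \eqref{eq:algebraic} determines $R_m'$ without integration, and $L_m=L_{m-1}$. We take $L=L_{m_0}$.

For the growth bound, choose $W\subset L$ as in Lemma~\ref{lem:filtration}. We require it to contain the entries of $\Psi^{\pm1}$, $s_k^{\pm1}$, $\Gamma_a$ and $R_1,\dots,R_{m_0}$, the entries of the $z$-coefficients of $S_k$, and the inverses of the non-zero differences above. Then $A_{k,l}$ and $B_{k,l}$ lie in $W^{3l+3}$.

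We claim that $R_m\in W^{14m}$. This is clear for $m\leq m_0$. Suppose that $m>m_0$ and that the claim holds for all smaller indices, and put $v=14(m-1)$. Equations \eqref{eq:rec1} and \eqref{eq:rec2} give $R_m''\in W^{v+7}$, and the definition of $\Phi_{k,m}$ gives $\Phi_{k,m}\in W^{v+9}$. So the right-hand side of \eqref{eq:algebraic} lies in $W^{v+14}$, and hence so does $R_m'$. This proves the claim. Replacing $W$ by $W^{14}$ finishes the proof.
\end{proof}

\section{Higher-genus reconstruction}\label{sec:higher}

The generators found so far are algebraic functions of $\lambda$ and of series in $q$. We now replace them by functions of $q$ alone and prove Theorem~\ref{thm:main}.

\subsection{Removing the equivariant parameters}

\begin{lem}\label{lem:descent}
Let $L\subset\bF$ be a finitely generated extension of $\Bbbk$, and let $K_1$ be a field with $\bC\subset K_1\subset L\cap\cK$. Then $K_1$ is finitely generated over $\bC$. For every finite-dimensional $\Bbbk$-subspace $W\subset L$ there is a finite-dimensional $\bC$-subspace $V\subset K_1$ such that
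\[
W^m\cap K_1\subset V^m\qquad\text{for all }m\geq1 .
\]
\end{lem}

\begin{proof}
The compositum $L_1=\Bbbk K_1$ is a subextension of $L$, so it is finitely generated over $\Bbbk$. Hence $L_1=\Bbbk K_2$ for a finitely generated subfield $K_2\subset K_1$. Linear disjointness of $\cK$ and $\Bbbk$ forces $K_2=K_1$. It also identifies $L_1$ with the fraction field of $K_1\otimes_\bC\Bbbk$.

By the Nullstellensatz, the $L_1$-algebra $L_1[W]$ maps onto a finite extension of $L_1$. So it has a unital $L_1$-algebra homomorphism to a matrix algebra over $L_1$. The image of $W$ has entries in $\Delta^{-1}(V_0\otimes\Bbbk)$, for some non-zero $\Delta\in K_1\otimes\Bbbk$ and some finite-dimensional $V_0\subset K_1$. An element $f\in W^m\cap K_1$ maps to the scalar matrix $f$, and therefore
\[
f\Delta^m\in V_0^m\otimes\Bbbk .
\]
Choose a finitely generated $\bC$-subalgebra $A\subset\Bbbk$ with $\Delta\in K_1\otimes A$. Choose also a homomorphism $A\to\bC$ under which $\Delta$ has non-zero image $\Delta_0\in K_1$. We have
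\[
f\Delta^m\in(V_0^m\otimes\Bbbk)\cap(K_1\otimes A)=V_0^m\otimes A,
\]
so $f\Delta_0^m\in V_0^m$. Take $V=\Delta_0^{-1}V_0$.
\end{proof}

\subsection{Finite generation in all genera}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L$ and $W$ from Proposition~\ref{prop:R}. By Lemma~\ref{lem:filtration} we may enlarge $W$ so that it contains the $h_i^{\pm1}$ and the entries of $\Psi^{-1}$, and so that $\partial_kW^m\subset W^{m+1}$. Put $\chi=2g-2+n$. Below, $c$ and $c'$ are positive integers independent of $g$ and $n$.

Pair $e\cdot\Omega_{g,n}(\phi_{\alpha_1},\dots,\phi_{\alpha_n})$ with a homology class of $\Mbar_{g,n}$, and call the result $f$. Since $n\leq3\chi$ and $3g-3+n\leq\frac32\chi$, Proposition~\ref{prop:GT} gives $f\in W^{c\chi}$.

By Lemma~\ref{lem:poly}, we can also write $f=\sum_If_I\lambda^I$ with $f_I\in\bC[\![q]\!]$, and the degree of this polynomial is at most a constant times $\chi$. Taylor's formula reads
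\[
f_I=\frac1{I!}\sum_J\frac{(-\lambda)^J}{J!}\,\partial^{I+J}f .
\]
As $\lambda_k\in\Bbbk$, it shows that $f_I\in W^{c'\chi}$.

Let $K_1=L\cap\cK$, which is closed under all $\theta_a$. Lemma~\ref{lem:descent} shows that $K_1$ is finitely generated, and provides one space $V\subset K_1$ such that $f_I\in(V^{c'})^\chi$ in all cases. By Lemma~\ref{lem:filtration}, $V^{c'}$ lies in a finite-dimensional $\bC$-subspace $V_1\subset K_1$ with $\theta_aV_1\subset V_1^2$. Any basis $x_1,\dots,x_t$ of $V_1$ satisfies (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (i) we use the dense torus. In case (ii) we use a maximal torus of $G$ together with the scaling of the fibres. The standing assumptions hold and $X^T$ is finite. So there is no odd cohomology, and the localised algebra is semisimple already at $q=0$.

In case (iii) we scale the fibres of $K_Y$, with weight $\lambda_1$ say, and the coordinates of $\bC^m$. The factor $\bC^m$ does not affect the quantum product. The coefficient of $q^\beta$ in a structure constant of $K_Y$ is obtained from that of $Y$ by inserting the equivariant Euler class of the bundle with fibres $H^1(\Sigma,f^*K_Y(-p_3))$, where $f\colon(\Sigma,p_1,p_2,p_3)\to Y$ is the stable map. This bundle has rank $c_1(Y)\cdot\beta$. So the coefficient is a polynomial in $\lambda_1$ of degree at most $c_1(Y)\cdot\beta$, and its term of that degree is given by the structure constant of $Y$.

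The same relation then holds between the discriminants of the two trace forms. That of $Y$ is non-zero, hence so is that of $K_Y$. Del Pezzo surfaces have generically semisimple small quantum cohomology by \cite{BM04}.
\end{proof}

We close the section by testing the key identity \eqref{eq:U} in a familiar case.

\begin{example}
Let $X=\Tot\mathcal{O}_{\bP^1}(-1)^{\oplus2}$, with $T=\bC^\times$ scaling the fibres, and let $D$ be the hyperplane class. The quantum relation is $D\star D=q\,(\lambda-D)\star(\lambda-D)$. The Seidel element is
\[
(\lambda-D)\star(\lambda-D)=\frac{\lambda^2-2\lambda D}{1-q}.
\]
The eigenvalues of $D$ and of the Seidel element are
\[
U_\pm=\frac{\pm\lambda\sqrt q}{1\pm\sqrt q},\qquad s_\pm=\frac{\lambda^2}{(1\pm\sqrt q)^2}.
\]
They satisfy $U_\pm=-\lambda\,\theta s_\pm/s_\pm$, as \eqref{eq:U} requires.
\end{example}

\section{Isolated fixed points and proof of Theorem~\ref{thm:isolated}}\label{sec:isolated}

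Suppose that $X^T=\{p_1,\dots,p_N\}$. We will show that the constants in Proposition~\ref{prop:equations} are trivial. The mechanism is Stirling's formula, which also relates shift operators to the quantum Riemann--Roch operator in \cite{IK23}.

The algebra is semisimple at $q=0$. So reconstruction applies over $\Bbbk[\![q]\!]$, as in \cite{PT19}, and the entries of $\Psi$ and $R_m$ lie in this ring. We label the idempotents by the fixed points, and let $w$ run over the tangent weights at $p_i$. At $q=0$ the class $f_i$ restricts to $\prod_w\sqrt w$ at $p_i$ and to zero at the other points. By Mumford's formula for the Hodge bundle \cite{Mum83}, the matrix $R|_{q=0}$ is diagonal with entries $\prod_w\exp\omega(w)$, where
\[
\omega(w)=\sum_{j\geq1}\frac{\mathsf{B}_{2j}}{2j(2j-1)}\Big(\frac zw\Big)^{2j-1}
\]
and $\mathsf{B}_{2j}$ are the Bernoulli numbers; see \cite{Giv01}.

\begin{prop}\label{prop:constants}
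If $X^T$ is finite, then $b=0$ and $c_k=1$ for all $k$.
\end{prop}

\begin{proof}
The series $\omega(w)$ has degree zero. Setting $q=0$ in \eqref{eq:R3} therefore gives $b=0$.

Put $\mathsf{R}=\Psi R$ and $\mathsf{R}_0=\mathsf{R}|_{q=0}$. Since $\theta_aU_b=\theta_bU_a$, there is a diagonal matrix $u$ over $\Bbbk[\![q]\!]$ with $u|_{q=0}=0$ and $\theta_au=U_a-U_a|_{q=0}$. Expand the coefficients of $M$ as Laurent series at $z=0$, and consider
\[
Y=\mathsf{R}_0^{-1}\,M\,\mathsf{R}\,\exp(-u/z)\in\Mat_N\big(\Bbbk(\!(z)\!)[\![q]\!]\big).
\]
By \eqref{eq:R1} and \eqref{eq:M}, it commutes with $z\theta_a+U_a|_{q=0}$. So the coefficient of $\prod_aq_a^{d_a}$ in $Y_{ij}$ is annihilated by $zd_a+(U_{a,i}-U_{a,j})|_{q=0}$, which is non-zero if $d_a\neq0$. Hence $Y=Y|_{q=0}=1$, and
\begin{equation}\label{eq:conj}
\mathsf{R}^{-1}\,S_k\sigma_k\,\mathsf{R}=\exp(-u/z)\;\mathsf{R}_0^{-1}\big(M\,S_k\sigma_k\,M^{-1}\big)\mathsf{R}_0\;\exp(u/z).
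\end{equation}

By Proposition~\ref{prop:shift}(ii), the right-hand side is diagonal. Up to a factor independent of $w$, the Stirling expansion of $z^{w/z}\,\Gamma(1+w/z)$ is
\[
\sqrt w\,\exp\Big(\frac{w\log w-w}{z}+\omega(w)\Big).
\]
The functional equation of the Gamma function thus gives, with $\ell=\partial_kw$,
\[
\frac{\prod_{c\leq0}(w+cz)}{\prod_{c\leq-\ell}(w+cz)}\cdot\frac{\sigma_k\big(\sqrt w\,\exp\omega(w)\big)}{\sqrt w\,\exp\omega(w)}
=\exp\Big(\frac{(1-\sigma_k)(w\log w-w)}{z}\Big)=g_k(w^\ell).
\]
Conjugation by $\exp(u/z)$ contributes the factor $g_k(\exp(-\partial_ku))$, and $g_k$ fixes monomials in $q$. Since $g_k$ is multiplicative, \eqref{eq:conj} has the form $g_k(s)\sigma_k$ for a diagonal matrix $s$. Setting $z=0$ shows that $s=s_k$, so $c_k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
By Proposition~\ref{prop:constants} we have $\nu=0$ in \eqref{eq:algebraic}. So the recursion in the proof of Proposition~\ref{prop:R} determines every $R_m$. It follows that $R$ is the unique series $1+O(z)$ which satisfies \eqref{eq:R1} together with
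\[
A_k\,\sigma_k(R)=R\,g_k(s_k),\qquad(E+z\partial_z)R=0,
\]
and that the entries of each $R_m$ are algebraic over $K(\lambda)$.

Let $\tau$ be an automorphism of the algebraic closure of $K(\lambda)$ over $K(\lambda)$. By Proposition~\ref{prop:K} it commutes with all $\theta_a$ and $\partial_k$. Write $\tau\Psi=\Psi P$ with $P$ a signed permutation matrix. Then $\tau R$ and $P^{-1}RP$ both solve the above system for the frame $\Psi P$, so they are equal.

The sum over stable graphs does not depend on the order or the signs of the $f_i$. Hence $\tau$ fixes all classes $\Omega_{g,n}(\phi_{\alpha_1},\dots,\phi_{\alpha_n})$. The polynomials $f$ in the proof of Theorem~\ref{thm:main} therefore lie in $K(\lambda)\cap\cK[\lambda]=K[\lambda]$, and the last step of that proof can be run with $K_1=K$.
\end{proof}

\begin{thebibliography}{BCOV94}
\small
\bibitem[AL07]{AL07} M.~Alim and J.~D.~L\"ange, \emph{Polynomial structure of the (open) topological string partition function}, JHEP 10 (2007), 045.
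\bibitem[BM04]{BM04} A.~Bayer and Yu.~Manin, \emph{(Semi)simple exercises in quantum cohomology}, The Fano Conference, Univ.\ Torino, 2004.
\bibitem[BCOV94]{BCOV94} M.~Bershadsky, S.~Cecotti, H.~Ooguri and C.~Vafa, \emph{Kodaira--Spencer theory of gravity and exact results for quantum string amplitudes}, Comm.\ Math.\ Phys.\ 165 (1994).
\bibitem[BMO11]{BMO11} A.~Braverman, D.~Maulik and A.~Okounkov, \emph{Quantum cohomology of the Springer resolution}, Adv.\ Math.\ 227 (2011).
\bibitem[BS24]{BS24} A.~Brini and Y.~Schuler, \emph{Refined Gromov--Witten invariants}, arXiv preprint, 2024.
\bibitem[CGL21]{CGL21} H.-L.~Chang, S.~Guo and J.~Li, \emph{Polynomial structure of Gromov--Witten potential of quintic 3-folds}, Ann.\ of Math.\ 194 (2021).
\bibitem[CI21]{CI21} T.~Coates and H.~Iritani, \emph{Gromov--Witten invariants of local $\bP^2$ and modular forms}, Kyoto J.\ Math.\ 61 (2021).
\bibitem[DS26]{DS26} A.~D\"anzer and Y.~Schuler, \emph{Gromov--Witten theory of the local model of the standard flop}, arXiv preprint, 2026.
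\bibitem[DZ01]{DZ01} B.~Dubrovin and Y.~Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, arXiv:math/0108160.
\bibitem[FLYZ26]{FLYZ26} B.~Fang, C.-C.~M.~Liu, S.~Yu and Z.~Zong, \emph{Topological recursion, crepant transformation conjecture, and holomorphic anomaly equations}, arXiv:2612.45979.
\bibitem[FLZ20]{FLZ20} B.~Fang, C.-C.~M.~Liu and Z.~Zong, \emph{On the remodeling conjecture for toric Calabi--Yau 3-orbifolds}, J.\ Amer.\ Math.\ Soc.\ 33 (2020).
\bibitem[GT23]{GT23} D.~Genlik and H.-H.~Tseng, \emph{Higher genus Gromov--Witten theory of $[\bC^n/\mathbb{Z}_n]$}, parts I (arXiv:2301.08389) and II.
\bibitem[Giv01]{Giv01} A.~Givental, \emph{Semisimple Frobenius structures at higher genus}, Int.\ Math.\ Res.\ Not.\ (2001), no.~23.
\bibitem[GJR18]{GJR18} S.~Guo, F.~Janda and Y.~Ruan, \emph{Structure of higher genus Gromov--Witten invariants of quintic 3-folds}, arXiv:1812.11908.
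\bibitem[Iri17]{Iri17} H.~Iritani, \emph{Shift operators and toric mirror theorem}, Geom.\ Topol.\ 21 (2017).
\bibitem[IK23]{IK23} H.~Iritani and Y.~Koto, \emph{Quantum cohomology of projective bundles}, arXiv preprint, 2023.
\bibitem[Jan18]{Jan18} F.~Janda, \emph{Frobenius manifolds near the discriminant and relations in the tautological ring}, Lett.\ Math.\ Phys.\ 108 (2018), arXiv:1505.03419.
\bibitem[LP18]{LP18} H.~Lho and R.~Pandharipande, \emph{Stable quotients and the holomorphic anomaly equation}, Adv.\ Math.\ 332 (2018).
\bibitem[MO19]{MO19} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).
\bibitem[Mum83]{Mum83} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, Arithmetic and Geometry II, Birkh\"auser, 1983.
\bibitem[OP10]{OP10} A.~Okounkov and R.~Pandharipande, \emph{The quantum differential equation of the Hilbert scheme of points in the plane}, Transform.\ Groups 15 (2010).
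\bibitem[PPZ15]{PPZ15} R.~Pandharipande, A.~Pixton and D.~Zvonkine, \emph{Relations on $\Mbar_{g,n}$ via 3-spin structures}, J.\ Amer.\ Math.\ Soc.\ 28 (2015).
\bibitem[PT19]{PT19} R.~Pandharipande and H.-H.~Tseng, \emph{Higher genus Gromov--Witten theory of $\mathrm{Hilb}^n(\bC^2)$ and CohFTs associated to local curves}, Forum Math.\ Pi 7 (2019).
\bibitem[Sei97]{Sei97} P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom.\ Funct.\ Anal.\ 7 (1997).
\bibitem[Tel12]{Tel12} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent.\ Math.\ 188 (2012).
\bibitem[Wan19]{Wan19} X.~Wang, \emph{Finite generation and holomorphic anomaly equation for equivariant Gromov--Witten invariants of $K_{\bP^1\times\bP^1}$}, arXiv:1908.03691.
\bibitem[YY04]{YY04} S.~Yamaguchi and S.-T.~Yau, \emph{Topological string partition functions as polynomials}, JHEP 07 (2004), 047.
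\end{thebibliography}

\end{document}
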